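# Barriers to gene flow at many linked underdominant loci have no critical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selection against hybrids at many linked loci can keep populations distinct despite migration. Barton (1983) predicted a phase transition in the ratio $\theta$ of selection to recombination: for $\theta>1$, the loci should act as a unit however finely a total selection strength $S$ is divided among them. The prediction rests on a linearization in which foreign alleles are rare. Here we analyze the full nonlinear equations for $n$ underdominant loci and show that the coupled phase does not exist. On any finite connected set of demes, and for any $\theta$, every solution converges to a spatially homogeneous linkage equilibrium once $n$ is large. In the continent-island model, the critical migration rate is of exact order $Sn^{-1/(1+\theta)}$ for every $\theta$. If heterozygote disadvantage is replaced by local adaptation, a transition at $\theta=1$ does occur.

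## 1. Introduction

### 1.1. Multilocus barriers to gene flow

A locus is *underdominant* if its heterozygotes are less fit than either homozygote. Selection at such a locus removes whichever allele is locally rare, so two populations can stay nearly fixed for different alleles while exchanging migrants. This is the basic model of a hybrid zone (Barton and Hewitt, 1985).

A single locus with selection coefficient $s$ withstands migration only up to a rate of order $s$. Linked loci withstand more, because foreign alleles arrive together and are eliminated together. With $n$ loci and crossover rate $r$ between neighbors, the relevant parameters are the *total selection* $S=ns$ and the *coupling coefficient* $\theta=s/r$.

### 1.2. Barton's critical coupling

Barton (1983) studied this system by following blocks of foreign chromosome as they are eliminated by selection and shortened by recombination. If the blocks are rare, their frequencies solve linear equations. For migration rate $m$ and large $n$, these give a mean foreign allele frequency of order
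$$
\frac mS\,n^{(1-\theta)/(1+\theta)}\quad(\theta<1),\qquad\qquad \frac mS\quad(\theta>1).\tag{1.1}
$$
This suggests that for $\theta>1$ the chromosome withstands migration at a rate of order $S$, uniformly in $n$. The value $\theta=1$ is known as the *critical coupling*. It is a reference point for the analysis of multilocus clines (Kruuk et al., 1999) and for theories of genome-wide congealing during speciation (Flaxman et al., 2014; Nosil et al., 2017).

To our knowledge, it has remained open whether the coupled phase exists in the nonlinear equations. Baird (1995) simulated the many-locus limit and did not observe the transition, which he attributed to a very slow approach to equilibrium. Rigorous results mostly concern two loci (Bürger and Akerman, 2011; Su et al., 2019; Alfaro et al., 2022), or perturbative regimes with a fixed number of loci (Karlin and McGregor, 1972; Bürger, 2009). See Bürger (2014) for a survey.

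### 1.3. Chromosomes have ends

The following heuristic explains why (1.1) can mislead. A foreign allele in the middle of the chromosome must recombine away from two deleterious flanks, but an allele at the end has only one. Its chance of escape, the *gene flow factor* (Barton and Bengtsson, 1986), is of order $n^{-\theta/(1+\theta)}$. Its frequency in the linear theory is therefore of order $(m/S)\,n^{1/(1+\theta)}$, which diverges for every $\theta$.

The terminal locus contributes little to the average (1.1). However, once its foreign allele becomes common, selection favors that allele. The locus then stops contributing to the barrier, and its neighbor becomes the terminal locus.

### 1.4. Conditional frequencies and lines of descent

We prove that this erosion consumes the whole chromosome, and we determine the order of the migration rate at which it starts in the continent-island model.

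The proof of collapse uses a maximum principle for the frequency of an allele conditional on the haplotype to its right. It applies to every initial state and needs no closure of the linkage disequilibria.

For persistence we use a standard mean-field device (see Sznitman, 1991). We regard the population as a self-consistent external field, in which the descendants of one gene form a time-inhomogeneous multi-type branching process. The gene flow factor is a reproductive value for this process, as in Kobayashi et al. (2008). We estimate it up to a constant factor without linearizing the field.

### 1.5. Structure of the paper

Section 2 defines the model and states the main results, which are proved in Section 3. Section 4 treats local adaptation. Section 5 discusses the scope of the results and what remains open.

## 2. Theoretical results: migration-selection balance at many underdominant loci

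Haplotypes are elements $x\in\{0,1\}^n$. We write $x_I$ for the restriction of $x$ to a set $I$ of loci, and $\mu(x_I)$ for the corresponding marginal probability. The *edge* $c\in\{1,\dots,n-1\}$ joins loci $c$ and $c+1$.

Each deme $d$ in a finite set $\mathcal D$ has a haplotype distribution $\mu_d$, with allele frequencies $p_{d,v}=\mu_d(x_v=1)$. The genotype $(x,y)$ has Malthusian fitness $-s\,\#\{v:x_v\ne y_v\}$. Under random mating, the marginal fitness of $x$ is, up to a constant, $\sum_v\sigma_{d,v}x_v$, where
$$
\sigma_{d,v}=s(2p_{d,v}-1).\tag{2.1}
$$
Crossovers occur at rate $r$ on each edge, as in Baake and Baake (2003). Migration is given by a matrix $Q$ with nonnegative off-diagonal entries and zero row sums. The dynamics are
$$
\begin{aligned}
\dot\mu_d(x)={}&\mu_d(x)\sum_{v=1}^n\sigma_{d,v}(x_v-p_{d,v})
+r\sum_{c=1}^{n-1}\big(\mu_d(x_{\le c})\mu_d(x_{>c})-\mu_d(x)\big)\\
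&+\sum_{d'}Q(d,d')\mu_{d'}(x).
\end{aligned}\tag{2.2}
$$

Throughout, $s,r>0$ and
$$
S=ns,\qquad \theta=\frac sr,\qquad a=\frac{\theta}{1+\theta},\qquad
G_n=\prod_{k=1}^{n-1}\frac{k}{k-a}\sim\Gamma(1-a)\,n^a .
$$
We measure the strength of migration by the overlap coefficient
$$
\kappa=\min_{d,d'}\sum_{d''}\min\big\{e^{Q/S}(d,d''),\,e^{Q/S}(d',d'')\big\},
$$
which is positive when $Q$ is irreducible. Our first main result is an explicit condition for the loss of all differentiation.

**Theorem 2.1 (Collapse of the barrier).** *Suppose that $Q$ is irreducible and*
$$
\kappa>(4+2\theta)\,\frac{G_n}{n}.\tag{2.3}
$$
*Then for every solution of (2.1)–(2.2) there is a product measure $\nu$, with allele frequencies in $\{0,\frac12,1\}$, such that $\mu_d(t)\to\nu$ as $t\to\infty$ for all $d\in\mathcal D$.*

The right side of (2.3) is of order $n^{-1/(1+\theta)}$. For two demes exchanging migrants at rate $m$, we have $\kappa=1-e^{-2m/S}$. This gives the following.

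**Corollary 2.2 (No critical coupling).** *Fix $S$, $\theta$ and an irreducible $Q$. For all sufficiently large $n$, every solution converges to a spatially homogeneous linkage equilibrium. In particular, there is no differentiated equilibrium, stable or unstable. For two demes and large $n$, it suffices that $m\ge C(\theta)\,Sn^{-1/(1+\theta)}$.*

In the *continent-island model* there is a single deme, and the last term of (2.2) is replaced by $m(\delta_{\mathbf 1}(x)-\mu(x))$ with $m>0$. Thus $p_v$ is the frequency of the foreign allele at locus $v$. We say that the island is *swamped* if every solution converges to $\delta_{\mathbf 1}$. The *critical migration rate* $m_c$ is the supremum of the rates at which it is not swamped. Set
$$
b=\tfrac12\min\{a,1-a\},\qquad q=2/b,\qquad \|p\|_q=\Big(\sum_vp_v^q\Big)^{1/q},\qquad \hat u=\min\{u,n+1-u\}.
$$

**Theorem 2.3 (Critical migration rate).** *Consider the continent-island model with selection (2.1). There are $c,C>0$, depending only on $\theta$, such that the following hold for all $n$.*

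*(i) If $m>(1+\theta/2)\,sG_n$, the island is swamped.*

*(ii) If $m\le c\,sn^a$ and $\|p(0)\|_q\le c$, then for all $t\ge0$ and all $u$, we have $p_u(t)\le\frac14$ and*
$$
p_u(t)\le2e^{-st/2}p_u(0)+C\,\frac{m}{sn^a}\,\hat u^{-b}.\tag{2.4}
$$
*For these $m$ there is also an equilibrium with $p_u\le\min\{\frac14,\,C\frac{m}{sn^a}\hat u^{-b}\}$ for all $u$.*

*Consequently $m_c\asymp Sn^{-1/(1+\theta)}$, with constants depending only on $\theta$.*

**Remark 2.4.** Below the threshold, Barton's estimate is a valid upper bound. We show in §3.3 that for $m\le c\,sn^a$, the solution started from $\delta_{\mathbf 0}$ has mean foreign frequency at most a constant times (1.1). At $\theta=1$ and $n\ge2$ the bound is $C(m/S)\log n$.

## 3. Proofs of the main results

We first derive the evolution of conditional allele frequencies and use it to prove the two collapse statements. We then reduce Theorem 2.3(ii) to an a priori bound, which is established in the last two subsections.

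### 3.1. Properties of conditional allele frequencies

Each haplotype frequency decreases at most at a bounded exponential rate, and recombination and migration make new haplotypes positive immediately. Hence, for $t>0$, all demes have the same support. It consists of all combinations of the alleles present initially or among immigrants. We condition only on configurations in this support.

Fix a locus $u$. For $u<j\le n+1$, define
$$
\varphi_j(d,z)=\mu_d(x_u=1\mid x_{\ge j}=z),
$$
so that $\varphi_{n+1}(d)=p_{d,u}$. Let $\overline\varphi_j$ and $\underline\varphi_j$ be the maximum and minimum over $(d,z)$, and put $\omega_j=\overline\varphi_j-\underline\varphi_j$. Each value of $\varphi_{j+1}$ is an average of values of $\varphi_j$. Thus $\overline\varphi_j$, $-\underline\varphi_j$ and $\omega_j$ are nonincreasing in $j$.

Write $\Omega_u$ for the quantity $\omega_{u+1}$ belonging to locus $u$, and let
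$$
\varepsilon(t)=s\sum_{v<u}\Omega_v(t).
$$

**Lemma 3.1 (Conditional dynamics).** *For $t>0$, the function $\varphi=\varphi_j(d,z)$ satisfies*
$$
\dot\varphi=\sigma_{d,u}\,\varphi(1-\varphi)+r(j-u)(p_{d,u}-\varphi)+H+E+M,\tag{3.1}
$$
*where*
$$
|H|\le s\sum_{u<v<j}\min\{\overline\varphi_v-\varphi,\ \varphi-\underline\varphi_v\},\qquad |E|\le\varphi(1-\varphi)\,\varepsilon .
$$
*Moreover, $M\le0$ at a maximizer of $\varphi_j$, and $M\ge0$ at a minimizer. For $j=n+1$, $M=\sum_{d'}Q(d,d')p_{d',u}$.*

*Proof.* Selection contributes $\sum_{v<j}\sigma_{d,v}\operatorname{Cov}_d(x_u,x_v\mid z)$, and $|\sigma_{d,v}|\le s$. The term $v=u$ is the first term of (3.1).

For $u<v<j$, the covariance equals $\mathbb E[Yx_v\mid z]$, where $Y=\varphi_v(d,x_{\ge v})-\varphi$ has conditional mean zero. Since $0\le x_v\le1$, its absolute value is at most $\mathbb E[Y_+\mid z]=\mathbb E[Y_-\mid z]$. These terms form $H$.

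For $v<u$, the covariance equals
$$
\varphi(1-\varphi)\big(\mathbb E[x_v\mid x_u=1,z]-\mathbb E[x_v\mid x_u=0,z]\big),
$$
or zero if locus $u$ is monomorphic. Both expectations are averages of $\mu_d(x_v=1\mid x_{>v})$, so they differ by at most $\Omega_v$. These terms form $E$.

The rest of (2.2) is a sum of terms $\rho(\nu-\mu_d)$, with $\rho\ge0$ and $\nu$ a probability measure. Each contributes
$$
\rho\,\frac{\nu(z)}{\mu_d(z)}\big(\nu(x_u=1\mid z)-\varphi\big).
$$
A crossover at $c<u$ contributes zero. A crossover at $u\le c<j$ contributes $r(p_{d,u}-\varphi)$, which vanishes when $j=n+1$. For a crossover at $c\ge j$, and for migration, $\nu(x_u=1\mid z)$ is an average of values of $\varphi_j$. These last contributions form $M$. ∎

The next elementary lemma produces the exponent $a$.

**Lemma 3.2.** *Let $N<n$, and let $A,\delta_1,\dots,\delta_N\ge0$ satisfy*
$$
k\delta_k\le\theta\Big(A+\sum_{i<k}(\delta_i-\delta_k)\Big),\qquad 1\le k\le N.
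$$
*Then $A+\sum_{k\le N}\delta_k\le G_nA$.*

*Proof.* Put $B_k=A+\sum_{i<k}\delta_i$. The hypothesis reads $(k+\theta(k-1))\delta_k\le\theta B_k$. Therefore $B_{k+1}\le B_k\,k/(k-a)$, and we multiply over $k$. ∎

### 3.2. Proving collapse by induction along the chromosome

The extrema above are locally Lipschitz for $t>0$. At almost every time, their derivatives are given by (3.1) at an extremizer. In this subsection, $O(1)$ denotes a quantity bounded uniformly in the time horizon $T$.

*Proof of Theorem 2.1.* We show by induction on $u$ that $\Omega_u$ is integrable on $[1,\infty)$. Assume this for all $v<u$, so that $\varepsilon$ is integrable. We may assume that locus $u$ is polymorphic, since otherwise $\Omega_u=0$. Put
$$
J_j=\int_1^T\omega_j\,dt,\qquad \delta_k=J_{u+k}-J_{n+1}\ge0\quad(1\le k\le n-u).
$$

*Step 1: decay along the chromosome.* Subtract (3.1) at a minimizer from (3.1) at a maximizer. By (2.1), $\sigma_{d,u}$ varies between demes by at most $2s\omega_{n+1}$. The first terms therefore differ by at most $s\omega_j+\frac s2\omega_{n+1}\le2s\omega_{u+1}$. Hence
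$$
\dot\omega_j\le2s\omega_{u+1}+s\sum_{u<v<j}(\omega_v-\omega_j)-r(j-u)(\omega_j-\omega_{n+1})+\varepsilon.\tag{3.2}
$$
Integrate over $[1,T]$, divide by $r$, and apply Lemma 3.2 with $A=2J_{u+1}+O(1)$. This gives
$$
2J_{u+1}+\sum_k\delta_k\le2G_nJ_{u+1}+O(1).\tag{3.3}
$$

*Step 2: mixing between demes.* Let $\mathbf p=(p_{d,u})_d$. In (3.1) with $j=n+1$, bound $H$ from above and add the nonnegative quantity $us(\overline\varphi_{n+1}-p_{d,u})$. Together with the corresponding lower bound, this yields
$$
(Q-S)\mathbf p+F^-\le\dot{\mathbf p}\le(Q-S)\mathbf p+F^+,
$$
where
$$
F^+=s\sum_{u<v\le n}\overline\varphi_v+us\,\overline\varphi_{n+1}+\max_d\sigma_{d,u}p_{d,u}(1-p_{d,u})+\varepsilon/4 .
$$
The function $F^-$ is defined in the same way with minima and $-\varepsilon/4$. Neither depends on $d$, and
$$
F^+-F^-\le S\omega_{n+1}+s\sum_{u<v\le n}(\omega_v-\omega_{n+1})+2s\omega_{u+1}+\varepsilon .
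$$
The matrices $e^{\tau Q}$ are stochastic. By the definition of $\kappa$, the matrix $e^{Q/S}$ multiplies the oscillation of a vector by at most $1-\kappa$. Variation of constants gives
$$
\omega_{n+1}(t+1/S)\le e^{-1}(1-\kappa)\,\omega_{n+1}(t)+\int_0^{1/S}e^{-S\tau}(F^+-F^-)(t+1/S-\tau)\,d\tau .
$$
Integrate over $t\in[1,T]$. All integrands are bounded, so the time shifts cost $O(1)$. By (3.3),
$$
J_{n+1}\le e^{-1}(1-\kappa)J_{n+1}+(1-e^{-1})\Big(J_{n+1}+\frac{2G_n}{n}J_{u+1}\Big)+O(1).
$$
Since $2(e-1)<4$, we obtain
$$
\kappa J_{n+1}\le\frac{4G_n}{n}J_{u+1}+O(1).\tag{3.4}
$$

*Step 3: closing the estimate.* Suppose that $u<n$. Let $\Lambda$ be the oscillation of $\log(\varphi_{u+1}/(1-\varphi_{u+1}))$ over $(d,z)$, which is finite for $t>0$. Take $j=u+1$ in (3.1), so that $H=0$, and divide by $\varphi(1-\varphi)\le\frac14$. The recombination term is then at most $-4r(\overline\varphi_{u+1}-\overline\varphi_{n+1})$ at a maximizer, and at least $4r(\underline\varphi_{n+1}-\underline\varphi_{u+1})$ at a minimizer. Thus
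$$
\dot\Lambda\le2s\omega_{n+1}-4r(\omega_{u+1}-\omega_{n+1})+2\varepsilon .
$$
Because $\Lambda\ge0$, integration gives
$$
J_{u+1}\le(1+\theta/2)J_{n+1}+O(1).\tag{3.5}
$$
For $u=n$, (3.5) is trivial. Now (2.3), (3.4) and (3.5) show that $J_{n+1}$ and $J_{u+1}$ are bounded in $T$. This completes the induction.

*Step 4: convergence.* By (3.2), $\dot\Omega_u$ is bounded above. A nonnegative integrable function with this property tends to zero, so $\Omega_u(t)\to0$.

Let $\pi$ be the stationary distribution of $Q$, and put $y=\sum_d\pi(d)p_{d,u}$. By (3.1), $\dot y$ differs from $U'(y):=sy(1-y)(2y-1)$ by an integrable function. Differentiating $U(y)$ shows that $U'(y)^2$ is integrable. As $\dot y$ is bounded, $U'(y)\to0$, and so $y$ converges to $0$, $\frac12$ or $1$.

Every factor in $\mu_d(x)=\prod_u\mu_d(x_u\mid x_{>u})$ therefore has a limit that depends only on $u$ and $x_u$. This proves the theorem. ∎

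*Proof of Theorem 2.3(i).* Interchange the names of the alleles, so that immigrants have haplotype $\mathbf 0$. Immigration then makes a nonpositive contribution to $\dot\varphi$. Hence (3.1) holds with $M\le0$ at maximizers, and with $M=-mp_u$ for $j=n+1$.

We show by induction on $u$ that $\overline\varphi_{u+1}$ is integrable. The induction hypothesis again makes $\varepsilon$ integrable. Now put $J_j=\int_1^T\overline\varphi_j\,dt$ and $\delta_k=J_{u+k}-J_{n+1}$. From (3.1),
$$
\dot{\overline\varphi}_j\le\sigma_u\overline\varphi_j(1-\overline\varphi_j)+s\sum_{u<v<j}(\overline\varphi_v-\overline\varphi_j)-r(j-u)(\overline\varphi_j-p_u)+\varepsilon.\tag{3.6}
$$
The first term is at most $s\overline\varphi_{u+1}$, so Lemma 3.2 gives $J_{u+1}+\sum_k\delta_k\le G_nJ_{u+1}+O(1)$. Also,
$$
\dot p_u\le-mp_u+s\overline\varphi_{u+1}+s\sum_{u<v\le n}(\overline\varphi_v-p_u)+\varepsilon .
$$
Integrating,
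$$
mJ_{n+1}\le sG_nJ_{u+1}+O(1).\tag{3.7}
$$
So far we have used only $|\sigma_v|\le s$. Under (2.1), the first term of (3.6) is also at most $sp_u/2$. Taking $j=u+1$ gives $J_{u+1}\le(1+\theta/2)J_{n+1}+O(1)$.

With (3.7) and the assumption on $m$, both integrals are bounded, which completes the induction. Each $p_u$ is integrable and Lipschitz, so it tends to zero. ∎

### 3.3. Proving persistence via an a priori bound

We return to the convention that $1$ is the foreign allele. It is convenient to allow immigration of resident haplotypes at an arbitrary rate $m_0\ge0$, and to consider
$$
\begin{aligned}
\dot\mu(x)={}&-\mu(x)\sum_v\gamma_v(t)(x_v-p_v)+r\sum_c\big(\mu(x_{\le c})\mu(x_{>c})-\mu(x)\big)\\
&+m(\delta_{\mathbf 1}-\mu)(x)+m_0(\delta_{\mathbf 0}-\mu)(x).
\end{aligned}\tag{3.8}
$$
Here the $\gamma_v$ are continuous and satisfy $s(1-2p_v)\le\gamma_v\le s$. From now on, constants $C$ depend only on $\theta$. Define
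$$
L(T)=1+\frac1{rT},\qquad \psi_j(T)=\min\{1,(L(T)/j)^a\}.
$$
The following proposition is proved in §§3.4–3.5.

**Proposition 3.3 (A priori bound).** *There is $\eta=\eta(\theta)\in(0,\frac14]$ with the following property. If a solution of (3.8) satisfies $\|p(t)\|_q\le\eta$ on $[0,t_*]$, then on that interval*
$$
p_u(t)\le2e^{-st/2}p_u(0)+Cm\int_0^\infty e^{-sT/2}\,\psi_u(T)\,\psi_{n+1-u}(T)\,dT.\tag{3.9}
$$

*Proof of Theorem 2.3(ii).* The larger of $u$ and $n+1-u$ is at least $n/2$, and the smaller is $\hat u$. Since $b\le a$,
$$
\psi_u\psi_{n+1-u}\le CL^{a+b}n^{-a}\hat u^{-b}.
$$
As $a+b<1$, the integral in (3.9) is at most $Cs^{-1}n^{-a}\hat u^{-b}$. Thus (2.4) holds as long as $\|p\|_q\le\eta$.

Since $\sum_u\hat u^{-bq}=\sum_u\hat u^{-2}\le4$, we can choose $c$ so small that (2.4) implies $\|p(t)\|_q\le\eta/2$. By continuity, the norm never reaches $\eta$. This proves the statements about trajectories.

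To construct the equilibrium, let $F$ be the vector field of the continent-island model. For small $h>0$, the map $\mu\mapsto\mu+hF(\mu)$ preserves probability measures. Compose it with the retraction
$$
\nu\mapsto\lambda\nu+(1-\lambda)\delta_{\mathbf 0},\qquad \lambda=\eta/\max\{\eta,\|p(\nu)\|_q\},
$$
onto the compact convex set $\{\|p\|_q\le\eta\}$. By Brouwer's theorem, the composition has a fixed point $\mu$. It satisfies
$$
F(\mu)+m_0(\delta_{\mathbf 0}-\mu)=0,\qquad m_0=\frac{1-\lambda}{\lambda h}.
$$
Apply Proposition 3.3 to this constant solution of (3.8), and let $t\to\infty$. This gives the asserted bound on $p_u$, and $\|p\|_q\le\eta/2$. If $\lambda<1$ we would have $\|p\|_q=\eta$. Hence $\lambda=1$ and $F(\mu)=0$. ∎

To verify Remark 2.4, note that
$$
\frac1n\sum_u\psi_u\psi_{n+1-u}\le C\min\{1,(L/n)^{2a}\}.
$$
The integral of the right side against $e^{-sT/2}\,dT$ is at most $Cn^{1-2a}/S$ for $a<\frac12$, at most $C(\log n)/S$ for $a=\frac12$, and at most $C/S$ for $a>\frac12$. Finally, $1-2a=(1-\theta)/(1+\theta)$.

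### 3.4. Lines of descent in the self-consistent field

**In this subsection and the next, we fix a locus $u$ and a solution of (3.8) with $\|p\|_q\le\eta$ on $[0,t_*]$. All times lie in this interval, and $\eta\le\frac14$ is sufficiently small in terms of $\theta$.**

For an edge $c$, define the time-dependent operator
$$
\mathcal R_cf(x)=
\begin{cases}
\sum_y\mu_t(y)f(x_{\le c},y_{>c}),&c\ge u,\\
\sum_y\mu_t(y)f(y_{\le c},x_{>c}),&c<u.
\end{cases}
$$
It overwrites the side of $c$ not containing $u$ with a sample from the population. Put $\lambda_t=\sum_v\gamma_vp_v-m-m_0$ and
$$
\mathcal Lf=r\sum_c(\mathcal R_cf-f)+\Big(\lambda_t-\sum_v\gamma_vx_v\Big)f .
$$
Then (3.8) reads $\dot\mu=\mu\mathcal L+m\delta_{\mathbf 1}+m_0\delta_{\mathbf 0}$.

For $\tau\le t$, let the *reproductive value* $V_{\tau,t}$ solve $-\partial_\tau V=\mathcal LV$ with $V_{t,t}=1$. No $\mathcal R_c$ changes $x_u$, so variation of constants gives
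$$
p_u(t)=\mu_0(x_uV_{0,t})+m\int_0^tV_{\tau,t}(\mathbf 1)\,d\tau,\qquad \mu_\tau(V_{\tau,t})\le1.\tag{3.10}
$$
Here $\mu(f)$ denotes the integral of $f$. By the Feynman–Kac formula,
$$
V_{\tau,t}(x)=\mathbb E\exp\int_\tau^t\Big(\lambda_{t'}-\sum_v\gamma_v(t')X_v(t')\Big)dt',
$$
where $X(\tau)=x$ and each overwriting occurs at rate $r$. We can use the same overwritings for all starting points. Since $0\le\gamma_v\le s$, this shows that $V_{\tau,t}$ is positive and nonincreasing in $x$.

Write $x^v$ for $x$ with its $v$th coordinate set to $1$.

**Lemma 3.4 (Influence of one locus).** *We have $V_{\tau,t}(x^v)\ge e^{-\ell_v}V_{\tau,t}(x)$, where*
$$
\ell_v=\min\{s(t-\tau),\ 2\theta/|v-u|\}.
$$

*Proof.* The bound $s(t-\tau)$ follows from the coupling just described.

Suppose that bounds $V(x^v)\ge e^{-l_v}V(x)$ hold for all $x$ and all $v\ne u$, with $l_v\ge0$. Setting the overwritten coordinates to zero can only increase $V$. Jensen's inequality then gives
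$$
\mathcal R_cV\ge\exp\Big(-\sum_{v\ne u}p_vl_v\Big)V.\tag{3.11}
$$

For $v\ne u$, let $\rho_v(\tau)=\min_{x:x_v=0}V_{\tau,t}(x^v)/V_{\tau,t}(x)$. Then $\rho_v\le1$ and $\rho_v(t)=1$. Consider an interval $[\tau_0,t]$ on which $\rho_v\ge(1+3\theta/|v-u|)^{-1}$ for all $v\ne u$. Hölder's inequality gives $\sum_{v\ne u}p_v/|v-u|\le C\eta$. For small $\eta$, (3.11) therefore yields $\mathcal R_cV\ge V/2$ on this interval.

At a minimizer $x$, and for almost every $\tau$,
$$
-\partial_\tau\rho_v=-\gamma_v\rho_v+\frac r{V(x)}\sum_c\big(\mathcal R_cV(x^v)-\rho_v\mathcal R_cV(x)\big).
$$
Every summand is nonnegative. For the $|v-u|$ edges between $u$ and $v$, we have $\mathcal R_cV(x^v)=\mathcal R_cV(x)$. Hence
$$
-\partial_\tau\rho_v\ge-s\rho_v+\tfrac12r|v-u|(1-\rho_v).
$$
It follows that $\rho_v\ge(1+2\theta/|v-u|)^{-1}$ on $[\tau_0,t]$. This strictly improves the assumed bound, so by continuity it holds on all of $[0,t]$. Finally, use $(1+y)^{-1}\ge e^{-y}$. ∎

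Let $I\ni u$ be an interval of $k$ loci. Define $\mathcal L^I$ by deleting from $\mathcal L$ the $k-1$ edges inside $I$ and the terms $\gamma_vx_v$ with $v\in I$, keeping $\lambda_t$. Let $P^I_{\tau,t}$ be its propagator, which is a positive operator. The next lemma bounds the growth that the background can confer on a block occupying $I$.

**Lemma 3.5 (Effect of the background).** *For all $x$,*
$$
P^I_{\tau,t}1(x)\le\exp\big(C\eta k^{-1/q}\,(1+sk(t-\tau))\big).
$$

*Proof.* By splitting the time interval, it suffices to prove the bound $\exp(C\eta k^{-1/q})$ when $t-\tau\le1/(sk)$. In that case $\ell_v\le\min\{1/k,\,2\theta/|v-u|\}$. By Hölder's inequality, throughout $[\tau,t]$,
$$
\sum_vp_v\ell_v\le\delta:=C\eta k^{-1/q}.
$$
Lemma 3.4, Jensen's inequality and (3.10) give
$$
1\ge\mu_\tau(V_{\tau,t})\ge e^{-\delta}V_{\tau,t}(\mathbf 0).
$$
By monotonicity, $V_{\tau,t}\le e^\delta$ everywhere. Also, (3.11) gives $\mathcal R_cV-V\ge-\delta V$.

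The function $g_\tau(x)=V_{\tau,t}(\mathbf 0_I,x_{I^c})$ therefore satisfies
$$
-\partial_\tau g\ge\mathcal L^Ig-rk\delta g,\qquad g_t=1.
$$
By comparison, $P^I_{\tau,t}1\le e^{rk\delta(t-\tau)}g_\tau\le e^{\delta/\theta+\delta}$. ∎

### 3.5. A dominating pair of killed chains

A foreign block around $u$ loses its two flanks by successive crossovers. We compare the flank lengths with two independent killed Markov chains. These are Barton's block dynamics, perturbed by errors that are summable over length scales.

Let $\epsilon_k=C_1\eta k^{-1/q}$, where $C_1$ is the constant of Lemma 3.5 plus $2$. Consider the chain on $\{0,1,2,\dots\}$ that jumps from $j\ge1$ to each $j'<j$ at rate $re^{\epsilon_j}$, and is killed at rate
$$
j\big(s(1-\epsilon_j)-r(e^{\epsilon_j}-1)\big).
$$
The state $0$ is absorbing and has no killing. Take $\eta$ so small that the killing rates are nonnegative and $\epsilon_1\le\frac12$. Let $f_j(T)$ be the probability that the chain started at $j$ has not been killed by time $T$.

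**Lemma 3.6 (Domination).** *If $x=1$ on $I=\{u-i,\dots,u+j\}$ and $T=t-\tau$, then*
$$
V_{\tau,t}(x)\le2e^{-sT/2}f_i(T)f_j(T).
$$

*Proof.* Put $F_{i,j}(T)=e^{-s(1-\epsilon_1)T}f_i(T)f_j(T)$ and $k=i+j+1$. Decomposing at the first jump of either chain gives
$$
F_{i,j}(T)=e^{-\beta T}+r\int_0^Te^{-\beta w}\Big(e^{\epsilon_i}\sum_{i'<i}F_{i',j}+e^{\epsilon_j}\sum_{j'<j}F_{i,j'}\Big)(T-w)\,dw,\tag{3.12}
$$
where $\beta=r(k-1)+sk-s(\epsilon_1+i\epsilon_i+j\epsilon_j)$. Terms belonging to a flank of length zero are omitted.

On $\{x_I=\mathbf 1\}$ we have
$$
\mathcal L=\mathcal L^I-\sum_{v\in I}\gamma_v-r(k-1)+r\sum_{c\text{ inside }I}\mathcal R_c .
$$
By Hölder's inequality, $\sum_{v\in I}\gamma_v\ge sk(1-2\eta k^{-1/q})$. By Lemma 3.5, the propagator of the first three terms over a duration $w$ has supremum norm at most
$$
\exp\big(\epsilon_k-w[r(k-1)+sk(1-\epsilon_k)]\big)\le e^{\epsilon_k}e^{-\beta w}.
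$$
Here we used $k\epsilon_k\le\epsilon_1+i\epsilon_i+j\epsilon_j$.

Each crossover inside $I$ shortens one flank to some $i'<i$ or $j'<j$, and retains the foreign alleles on the shortened interval. Moreover, $\epsilon_k$ is at most each of $\epsilon_1$, $\epsilon_i$ and $\epsilon_j$. Comparing Duhamel's formula for $V$ with (3.12), induction on $i+j$ gives $V_{\tau,t}(x)\le e^{\epsilon_1}F_{i,j}(T)$. The claim follows because $\epsilon_1\le\frac12$. ∎

**Lemma 3.7 (Survival of one flank).** *We have $f_j(T)\le C\psi_{j+1}(T)$.*

*Proof.* Let $g_j$ be the probability of reaching $0$ from $j$. Then $g_0=1$ and
$$
g_j=\frac{\alpha_j}{j}\sum_{l<j}g_l,\qquad
\alpha_j=\frac{e^{\epsilon_j}}{1+\theta(1-\epsilon_j)}=1-a+O(j^{-1/q}).
$$
Therefore $\sum_{l\le j}g_l=\prod_{l=1}^j(1+\alpha_l/l)\asymp(j+1)^{1-a}$, and $g_j\asymp(j+1)^{-a}$.

Let $J=\lceil1/(rT)\rceil\le L(T)$. If $J>j$, the claim is trivial. Otherwise, let $\pi$ be the probability of entering $\{0,\dots,J-1\}$. The strong Markov property gives $g_j\ge\pi\min_{l<J}g_l$, so
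$$
\pi\le C\big(J/(j+1)\big)^a .
$$
From every state $l\ge J$, this set is entered at rate at least $rJ$. The expected time spent in states $l\ge J$ is thus at most $\pi/(rJ)$. By Markov's inequality,
$$
f_j(T)\le\pi+\frac{\pi}{rJT}\le2\pi .
$$
Together with $f_j\le1$, this proves the lemma. ∎

*Proof of Proposition 3.3.* In the first term of (3.10), apply Lemma 3.6 with $i=j=0$. In the second, apply it with $i=u-1$ and $j=n-u$, and then use Lemma 3.7. ∎

## 4. A case with a critical coupling: local adaptation on an island

Suppose that each foreign allele has a fixed cost on the island, so that (2.1) is replaced by $\sigma_v=-s$. While foreign alleles are rare, this model has the same linearization as heterozygote disadvantage. The critical migration rates nevertheless differ in order when $\theta>1$.

**Theorem 4.1 (Transition under local adaptation).** *Consider the continent-island model with $\sigma_v=-s$.*

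*(i) If $\theta<1$, then $c(\theta)\,sn^a\le m_c\le sG_n/(1-\theta)$. In particular, $m_c\asymp Sn^{-1/(1+\theta)}$.*

*(ii) If $\theta>1$, then $S(1-1/\theta)\le m_c\le S$.*

*Proof.* (i) Equation (3.8) allows $\gamma_v=s$, so the proof of Theorem 2.3(ii) gives the lower bound.

For the upper bound, follow the proof of Theorem 2.3(i) up to (3.7). Taking $j=u+1$ in (3.6), and bounding the first term by $s\overline\varphi_{u+1}$, gives
$$
(1-\theta)J_{u+1}\le J_{n+1}+O(1).
$$
The induction therefore closes when $m>sG_n/(1-\theta)$.

(ii) The lower bound is a version of the load argument of Haldane (1937). Start from $\delta_{\mathbf 0}$. Discarding the production of $\mathbf 0$ by recombination, we have
$$
\frac d{dt}\log\mu(\mathbf 0)\ge s\sum_vp_v-(n-1)r-m .
$$
If $\mu\to\delta_{\mathbf 1}$, the right side tends to $S-(n-1)r-m$. For $m\le S(1-1/\theta)$ this limit is positive, which contradicts $\mu(\mathbf 0)\le1$.

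For the upper bound, marginal fitnesses differ by at most $S$. Hence $\frac d{dt}(1-p_u)\le(S-m)(1-p_u)$, and the island is swamped when $m>S$. ∎

The exponent of $n$ in $m_c/S$ thus approaches $-\frac12$ as $\theta\uparrow1$, and equals $0$ for $\theta>1$.

## 5. Discussion

The linear block equations do not determine whether a many-locus barrier persists. They are identical for heterozygote disadvantage and for local adaptation, and in both cases they cease to apply at the chromosome ends when $m$ is of order $Sn^{-1/(1+\theta)}$. Under local adaptation, foreign alleles remain deleterious when common, and the intact resident chromosome is protected if selection exceeds recombination. Under heterozygote disadvantage, a locus that has been lost no longer selects against immigrants, and the loss propagates along the chromosome.

The matching lower bound of Theorem 2.3(ii) is proved only for one-way migration. With two-way migration, lineages can return to their deme of origin, and the reproductive value is no longer monotone. We expect the exponent in Corollary 2.2 to be sharp there too, but we have not proved this. We have also not determined the order of $m_c$ in Theorem 4.1 at $\theta=1$.

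Theorem 2.1 concerns a finite habitat. On an unbounded line, introgressed alleles can disperse away from the hybrid zone, and our results do not decide whether clines of bounded width exist as $n\to\infty$.

Finally, we give no rate for the collapse. Erosion may be slow, and for large $\theta$ the factor $n^{-1/(1+\theta)}$ is small only for very large $n$. Strong coupling can therefore still maintain differentiation for realistic numbers of loci. Determining the lifetime of the barrier above $m_c$ would be a natural next step.

## References

Alfaro, M., Griette, Q., Roze, D., Sarels, B., 2022. The spatio-temporal dynamics of interacting genetic incompatibilities. Part I: the case of stacked underdominant clines. *J. Math. Biol.* 84, 20.

Baake, M., Baake, E., 2003. An exactly solved model for mutation, recombination and selection. *Canad. J. Math.* 55, 3–41.

Baird, S.J.E., 1995. A simulation study of multilocus clines. *Evolution* 49, 1038–1045.

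Barton, N.H., 1983. Multilocus clines. *Evolution* 37, 454–471.

Barton, N.H., Bengtsson, B.O., 1986. The barrier to genetic exchange between hybridising populations. *Heredity* 57, 357–376.

Barton, N.H., Hewitt, G.M., 1985. Analysis of hybrid zones. *Annu. Rev. Ecol. Syst.* 16, 113–148.

Bürger, R., 2009. Multilocus selection in subdivided populations I. Convergence properties for weak or strong migration. *J. Math. Biol.* 58, 939–978.

Bürger, R., 2014. A survey of migration-selection models in population genetics. *Discrete Contin. Dyn. Syst. Ser. B* 19, 883–959.

Bürger, R., Akerman, A., 2011. The effects of linkage and gene flow on local adaptation: a two-locus continent-island model. *Theor. Popul. Biol.* 80, 272–288.

Flaxman, S.M., Wacholder, A.C., Feder, J.L., Nosil, P., 2014. Theoretical models of the influence of genomic architecture on the dynamics of speciation. *Mol. Ecol.* 23, 4074–4088.

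Haldane, J.B.S., 1937. The effect of variation on fitness. *Am. Nat.* 71, 337–349.

Karlin, S., McGregor, J., 1972. Polymorphisms for genetic and ecological systems with weak coupling. *Theor. Popul. Biol.* 3, 210–238.

Kobayashi, Y., Hammerstein, P., Telschow, A., 2008. The neutral effective migration rate in a mainland-island context. *Theor. Popul. Biol.* 74, 84–92.

Kruuk, L.E.B., Baird, S.J.E., Gale, K.S., Barton, N.H., 1999. A comparison of multilocus clines maintained by environmental adaptation or by selection against hybrids. *Genetics* 153, 1959–1971.

Nosil, P., Feder, J.L., Flaxman, S.M., Gompert, Z., 2017. Tipping points in the dynamics of speciation. *Nat. Ecol. Evol.* 1, 0001.

Su, L., Lam, K.-Y., Bürger, R., 2019. Two-locus clines maintained by diffusion and recombination in a heterogeneous environment. *J. Differential Equations* 266, 7909–7947.

Sznitman, A.-S., 1991. Topics in propagation of chaos. In: *École d'Été de Probabilités de Saint-Flour XIX*, Lecture Notes in Math. 1464, Springer, 165–251.
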